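\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Lk}{\mathcal L^k}
\newcommand{\ELk}{\exists^{+}\mathcal L^k}
\newcommand{\QN}{\mathsf{QN}}
\newcommand{\QD}{\mathsf{QD}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\utop}{u_{\mathrm{top}}}
\newcommand{\sh}{^{\downarrow}}

\title{Tight Bounds on Quantifier Number and Quantifier Depth\\ with $k$ Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many quantifiers does $k$-variable first-order logic need, in the worst case, to separate two $n$-element structures that it can separate at all? Vinall-Smeeth proved that the answer lies between $2^{\Omega(n)}$ and $n^{O(n^{k-1})}$. We show that it is $2^{\Theta((n/\log n)^{k-1})}$ for every fixed $k\ge 3$. The same proofs show that the worst-case quantifier depth is $\Theta((n/\log n)^{k-1})$. We also settle the question for the existential-positive fragment, where the answer is $2^{\Theta(n^{2k-2})}$.
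\end{abstract}

\section{Introduction}

Two natural measures of the difference between finite structures $\A$ and $\B$ are the least quantifier depth and the least number of quantifiers of a sentence separating them. In full first-order logic both are at most $n$ for $n$-element structures. In the $k$-variable fragment $\Lk$ they can be far larger. Let $\QN_k(n)$ be the least number such that any two $n$-element relational structures separable in $\Lk$ are separated by an $\Lk$-sentence with at most that many quantifiers. Define $\QD_k(n)$ in the same way for quantifier depth.

The study of $\QN_k(n)$ was begun by Vinall-Smeeth \cite{VS}. His main theorem gives the lower bound $2^{\Omega(n)}$ for every $k\ge3$, using $k$-ary structures. He also proved the upper bound $n^{O(n^{k-1})}$, and asked for the gap to be closed. We close it. Throughout, $k$ is fixed and hidden constants depend only on $k$.

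\begin{theorem}\label{thm:main}
For every $k\ge 3$,
\[
\QN_k(n)=2^{\Theta((n/\log n)^{k-1})}\qquad\text{and}\qquad \QD_k(n)=\Theta\big((n/\log n)^{k-1}\big).
\]
More precisely, the following hold.
\begin{enumerate}
\item[(a)] For every $n$-element structure $\A$, over any signature, there is an $\Lk$-sentence with $2^{O((n/\log n)^{k-1})}$ quantifiers and depth $O((n/\log n)^{k-1})$ whose models are exactly the structures $\Lk$-equivalent to $\A$.
\item[(b)] For every sufficiently large $n$ there are two $n$-element structures with a single $k$-ary relation that are separable in $\Lk$, but only by sentences with $2^{\Omega((n/\log n)^{k-1})}$ quantifiers and depth $\Omega((n/\log n)^{k-1})$.
\end{enumerate}
\end{theorem}

The logarithm has the same origin in both halves. For the lower bound we hide a long computation in the $(k-1)$-tuples of colour classes. Classes of size $\Theta(\log n)$ are large enough for random data on different tuples of classes to look independent to $k$ variables. For the upper bound we show that on a smaller scale such independence is impossible: definable sets must coincide, and each coincidence provides a shortcut.

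For the existential-positive fragment $\ELk$, the bounds in \cite{VS} are $2^{\Omega(n^{2k-4})}$, for $k\ge4$, and $n^{O(n^{2k-2})}$. Our methods close this gap too.

\begin{theorem}\label{thm:ex}
Let $k\ge3$. If two $n$-element structures are separable in $\ELk$, then they are separated by an $\ELk$-sentence with $2^{O(n^{2k-2})}$ quantifiers. For every sufficiently large $n$ there are two $n$-element structures of arity $k$ that are separable in $\ELk$, but only by sentences with $2^{\Omega(n^{2k-2})}$ quantifiers.
\end{theorem}

After the preliminaries, Section~\ref{s:ub} proves Theorem~\ref{thm:main}(a). Section~\ref{s:tools} sets up a criterion for lower bounds and a system of equations that we call the ladder. We use both in Section~\ref{s:lb} to prove Theorem~\ref{thm:main}(b), and again in Section~\ref{s:ex} to prove Theorem~\ref{thm:ex}.

\paragraph{Related Work}
Quantifier number was introduced as a complexity measure by Immerman \cite{Imm81} and revived in \cite{FLRV,CFI}. For depth, counting the types of $(k-1)$-tuples gives $\QD_k(n)=O(n^{k-1})$. Kiefer and Schweitzer \cite{KS} obtained $O(n^2/\log n)$ for $k=3$ on graphs, which Theorem~\ref{thm:main} improves to $O(n^2/\log^2n)$. Lower bounds on depth rose from $n^{\Omega(k/\log k)}$ \cite{BN} through $n^{\Omega(k)}$ \cite{GLN} to $\Omega(n^{(k-1)/2})$ \cite{GLNS}; see also \cite{RFJNP}. For $\ELk$, Berkholz \cite{Ber} showed that the worst-case depth is $\Theta(n^{2k-2})$.

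The strongest related size bounds we know of are $2^{\Omega(n^{(k-1)/2})}$, for $k\ge4$. Berkholz, Lichter and Vinall-Smeeth \cite{BLV} prove this for tree-like narrow resolution refutations of isomorphism of width $k-1$. Lichter and Vinall-Smeeth \cite{LV} prove it for the order of a graph of treewidth $k-1$ whose homomorphism counts distinguish two given graphs. These results and \cite{GLNS} hold for graphs, whereas our lower bounds, like those of \cite{VS}, use arity $k$. With counting quantifiers and arity at most $k-1$, depth $O(n^{k-2})$ suffices by recent work of D\"oring and Neuen \cite{DN}.

Several of our ingredients have earlier sources. Reading off formulas of single-exponential size from partition refinement is familiar in modal logic, see e.g.\ \cite{CKW}. Treating classes of sublogarithmic size separately is the approach of \cite{KS}. Repeated squaring is used to shorten refinement in \cite{LPS}, and fixing all but two coordinates in \cite{DN}. From \cite{VS} we take the idea that a formula must branch when different replies of Duplicator force Spoiler to lift different pebbles. Our sum equations act as one-way switches, as in \cite{Gro}. The dummy element and the start gadget of Section~\ref{s:ex} are in the spirit of \cite{Ber,VS}.

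\section{Preliminaries}

We fix $k\ge3$ and put $r:=k-1$. Structures are finite, non-empty and relational, with a finite signature. We write $A$ for the universe of $\A$.

\paragraph{Finite Variable Logics}
$\Lk$ consists of the first-order formulas with variables among $x_1,\dots,x_k$. We regard $\forall$ as an abbreviation for $\neg\exists\neg$. The fragment $\ELk$ is built from atoms, including equalities, using $\wedge$, $\vee$ and $\exists$. A formula \emph{separates} $(\A,\bar a)$ from $(\B,\bar b)$ if it is true in the former and false in the latter.

If every subformula of a formula has at most $k$ free variables, then renaming variables puts it into $\Lk$, without changing its depth or its number of quantifiers. We use this without comment. In particular, we may permute or identify free variables at no cost.

\paragraph{Pebble Games}
We use the standard characterisations. Two structures satisfy the same $\Lk$-sentences iff Duplicator can maintain a partial isomorphism forever in the $k$-pebble game \cite{Imm82}. In the existential game Spoiler moves only in $\A$ and Duplicator must maintain a partial homomorphism. She can do so forever iff no $\ELk$-sentence separates $\A$ from $\B$ \cite{KV}.

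An \emph{$\ell$-pair} is an element of $A^\ell\times B^\ell$. The \emph{$i$th face} of a $k$-pair is the $r$-pair obtained by deleting the $i$th entry on both sides.

\section{The Upper Bound}\label{s:ub}

Fix a structure $\A$ with $n$ elements. We may assume that $n$ is large. In this section \emph{partition} means partition of $A^r$, unless stated otherwise.

\subsection{Refining Partitions}

For a partition $P$, let $(\A,P)$ be the expansion of $\A$ by one $r$-ary relation for each class of $P$. The \emph{$P$-type} of a $k$-tuple is its atomic type in $(\A,P)$. We write it as a conjunction $\tau(x_1,\dots,x_k)$ of literals over the signature of $\A$ and of $k^r$ atoms $C(x_{i_1},\dots,x_{i_r})$ with $C\in P$, one for each sequence in $[k]^r$. We consider only $P$-types realised in $\A$, so there are at most $n^k$ of them.

Let $P'$ be the partition in which two tuples are equivalent iff they satisfy the same formulas $\exists x_k\,\tau$. It refines $P$. We write $P^{(d)}$ for the result of $d$ such refinements, and call $P$ \emph{stable} if $P'=P$.

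A partition is \emph{shufflable} if, whenever $\bar a$ and $\bar b$ are equivalent, so are $(a_{\sigma(1)},\dots,a_{\sigma(r)})$ and $(b_{\sigma(1)},\dots,b_{\sigma(r)})$, for every map $\sigma\colon[r]\to[r]$. Every $P'$ is shufflable, because the $P$-type of $(a_1,\dots,a_r,a)$ determines that of $(a_{\sigma(1)},\dots,a_{\sigma(r)},a)$.

\begin{lemma}\label{lem:depth}
Let $d\ge1$. Every $r$-ary relation defined in $(\A,P)$ by an $\Lk$-formula of depth at most $d$ is a union of classes of $P^{(d)}$.
\end{lemma}

\begin{proof}
The formula is a Boolean combination of atoms and formulas $\exists x_k\,\theta$. Each quantified subformula of $\theta$ has at most $r$ free variables and depth less than $d$. By induction on $d$, the formula $\theta$ is therefore equivalent to a quantifier-free formula over $(\A,P^{(d-1)})$, that is, to a disjunction of $P^{(d-1)}$-types.
\end{proof}

The next lemma is the usual construction of a Scott sentence for $\Lk$, as in \cite{DLW}.

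\begin{lemma}\label{lem:scott}
Suppose that $P$ is stable and that each class $C$ is defined in $\A$ by an $\Lk$-formula $\phi_C$ with fewer than $w$ quantifiers and depth at most $D$. Then the structures $\Lk$-equivalent to $\A$ are the models of an $\Lk$-sentence with $n^{O(1)}w$ quantifiers and depth at most $D+k$.
\end{lemma}

\begin{proof}
In each $P$-type replace every symbol $C$ by $\phi_C$. Let $\ext(C)$ be the set of $P$-types of the tuples $\bar aa$ with $a\in A$, where $\bar a\in C$. By stability this does not depend on $\bar a$. Consider the sentence
\[
\exists x_1\dots x_k\bigvee_\tau\tau\ \wedge\ \bigwedge_{C\in P}\forall x_1\dots x_r\Big(\phi_C\to\Big(\bigwedge_{\tau\in\ext(C)}\exists x_k\,\tau\ \wedge\ \forall x_k\bigvee_{\tau\in\ext(C)}\tau\Big)\Big).
\]
It holds in $\A$ and has the stated size and depth. Suppose it holds in $\B$. Consider the $k$-pairs $(\bar a,\bar b)$ such that $\bar b$ satisfies the formula for the $P$-type of $\bar a$. They are partial isomorphisms, and they are closed under permuting coordinates. There is at least one by the first conjunct. By the second, Duplicator can stay among them when the $k$th pebble is moved, and hence when any pebble is moved.
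\end{proof}

\subsection{Splits and Bursts}

Put $\lambda:=\frac14\ln n$ and $d:=\lceil2\log_2n\rceil+1$. Call a subset of $A^r$ \emph{small} if it has at most $\lambda^r$ elements, and \emph{large} otherwise. The heart of the upper bound is that small classes can rarely be new.

\begin{proposition}\label{prop:chain}
Let $Q_1,\dots,Q_s$ be shufflable partitions. Suppose that for each $j\ge2$ the partition $Q_j$ refines $Q_{j-1}^{(d)}$ and has a small class $C_j$ that is not a class of $Q_{j-1}^{(d)}$. Then $s=O(n^{r-1/2})$.
\end{proposition}

We first show how this is used.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Start with $P=\{A^r\}$ and repeat the following until $P$ is stable.
\begin{itemize}
\item If some formula $\exists x_k\,\tau$ cuts a class of $P$ into two large parts, replace the class by these parts. Call this a \emph{split}.
\item Otherwise replace $P$ by $P^{(d+1)}$. Call this a \emph{burst}.
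\end{itemize}
The large classes that ever occur form a forest under inclusion. Its leaves are disjoint, and each split gives a node with two children. So there are at most $(n/\lambda)^r$ splits.

Let $P_1,\dots,P_s$ be the partitions at which bursts begin, and put $Q_j:=P_j'$. As $P_j$ is not stable, some $\exists x_k\,\tau$ cuts one of its classes into two non-empty parts. As no split is available, one part is small. Hence $Q_j$ has a small class properly contained in a class of $P_j$. For $j\ge2$, the partition $P_j$ refines $P_{j-1}^{(d+1)}=Q_{j-1}^{(d)}$. Proposition~\ref{prop:chain} now shows that there are $O(n^{r-1/2})$ bursts.

It remains to define the classes. We keep a list of $\Lk$-formulas over the signature of $\A$ such that two tuples are $P$-equivalent iff they satisfy the same listed formulas. Let $w$ be one more than the total number of quantifiers in the list. Each class is defined by a conjunction of listed formulas and their negations, with fewer than $w$ quantifiers. Substituting these definitions, each $\exists x_k\,\tau$ becomes a formula with at most $k^rw$ quantifiers, and it defines a subset of a single class.

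A split appends one such formula, and so multiplies $w$ by at most $k^r+1$. Passing from $P$ to $P'$ appends at most $n^k$ of them, and multiplies $w$ by at most $k^rn^k+1$. Either operation increases the maximum depth by at most one. At the end, both $\log w$ and the maximum depth are therefore
\[
O\big((n/\lambda)^r+n^{r-1/2}\log^2n\big)=O\big((n/\log n)^r\big).
\]
Lemma~\ref{lem:scott} completes the proof.
\end{proof}

\subsection{Counting the Bursts}

We now prove Proposition~\ref{prop:chain}. We will attach to almost every index $j$ an edge of a graph with few vertices, and then show that this graph is a forest. The first step is to pass to two dimensions. A \emph{slice} of $C\subseteq A^r$ is a non-empty binary relation obtained from $C$ by fixing all but two coordinates.

\begin{lemma}\label{lem:slice}
Every non-empty small set $C$ has a slice with at most $\lambda^2$ elements.
\end{lemma}

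\begin{proof}
Let $(X_1,\dots,X_r)$ be uniformly distributed on $C$ and let $H$ denote entropy. The numbers $h_i:=H(X_i\mid X_1,\dots,X_{i-1})$ sum to $\log|C|\le r\log\lambda$. So $h_i+h_j\le2\log\lambda$ for some $i<j$. By the chain rule, and since conditioning does not increase entropy, the entropy of $(X_i,X_j)$ given the other coordinates is at most $h_i+h_j$. This conditional entropy is a weighted average of the logarithms of the sizes of the slices in coordinates $i,j$.
\end{proof}

\paragraph{Quiet indices}
The \emph{shadow} $Q\sh$ of $Q$ is the partition of $A^{r-1}$ in which $\bar a$ and $\bar b$ are equivalent iff $(\bar a,a_{r-1})$ and $(\bar b,b_{r-1})$ are $Q$-equivalent. If $Q$ is shufflable, then deleting the same coordinate from two $Q$-equivalent tuples gives $Q\sh$-equivalent tuples.

Call $j$ \emph{quiet} if $1<j<s$ and $Q_{j-1}\sh=Q_j\sh=Q_{j+1}\sh$. The shadows get finer as $j$ grows, so all but at most $2n^{r-1}+2$ indices are quiet. Lemma~\ref{lem:depth} gives the following for every quiet $j$.
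\begin{enumerate}
\item[($*$)] Every $(r-1)$-ary relation defined in $(\A,Q_j)$ by an $\Lk$-formula of depth at most $d$ is a union of classes of $Q_j\sh$.
\end{enumerate}
Such formulas may mention $C_i$ for any $i\le j$, since $C_i$ is a union of classes of $Q_j$.

Let $j$ be quiet. Both $Q_j$ and $Q_{j-1}^{(d)}$ are shufflable, so we are free to permute the coordinates of $C_j$. By Lemma~\ref{lem:slice} we may thus assume that there is $\bar p_j\in A^{r-2}$ for which
\[
F_j:=\{(y,z)\mid(\bar p_j,y,z)\in C_j\}
\]
is non-empty and has at most $\lambda^2$ elements. Let $V_j$ and $W_j$ be the projections of $F_j$ to its first and second coordinate. We may also assume $|V_j|\le|W_j|$.

Write $F_j(z):=\{y\mid(y,z)\in F_j\}$. Let $S_j$ be a smallest set among the $F_j(z)$ with $z\in W_j$, and put
\[
T_j:=\{z\in A\mid F_j(z)=S_j\}\subseteq W_j.
\]
Both sets are non-empty, and
\begin{equation}\label{eq:light}
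|S_j|\,|V_j|\le|S_j|\,|W_j|\le|F_j|\le\lambda^2.
\end{equation}

Now fix $\bar p\in A^{r-2}$, and let $J$ be the set of quiet $j$ with $\bar p_j=\bar p$. It suffices to prove that $|J|\le4n^{3/2}$.

A \emph{fibre} of $Q_j\sh$ is a non-empty set $\{y\mid(\bar p,y)\in D\}$ with $D\in Q_j\sh$. The fibres form a partition of $A$ that gets finer as $j$ grows, so fewer than $2n$ sets ever occur as fibres. For $j\in J$, each of $V_j$ and $W_j$ is a fibre of $Q_j\sh$. Indeed, each lies in one fibre by shufflability and is a union of fibres by ($*$).

\begin{claim}\label{cl:few}
As $j$ ranges over $J$, each of $S_j$ and $T_j$ takes at most $2n^{3/2}$ values.
\end{claim}

\begin{proof}
Fix a fibre $V$. If $i\ge1$ and $i|V|\le\lambda^2$, then
\[
\binom{|V|}{i}\le\frac{\lambda^{2i}}{i^i\,i!}\le\Big(\frac{\lambda^i}{i!}\Big)^2.
\]
By \eqref{eq:light}, the indices with $V_j=V$ therefore give at most $e^{2\lambda}=\sqrt n$ sets $S_j$.

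Next fix a fibre $W$ such that $J_W:=\{j\in J\mid W_j=W\}$ is non-empty. Then $|W|\le\lambda^2$. For $j\in J_W$, let $E_j$ be the equivalence relation on $W$ given by $F_j(z)=F_j(z')$. The set $T_j$ is a class of $E_j$. Let $\mathcal E$ consist of $W^2$ and all intersections of the $E_j$.

Put $j^*:=\max J_W$. With the parameters $\bar p$, the set $W$ is defined by $\exists y\,C_{j^*}(\bar p,y,z)$, and $E_j$ is defined on $W$ by
\[
\forall y\,\big(C_j(\bar p,y,z)\leftrightarrow C_j(\bar p,y,z')\big).
\]
The latter uses $(r-2)+3=k$ variables. So every member of $\mathcal E$ is defined from $\bar p$ by an $\Lk$-formula of depth one over $(\A,Q_{j^*})$.

Suppose that $E\subsetneq E'$ are in $\mathcal E$. Then $\exists z'(E'(z,z')\wedge\neg E(z,z'))$ holds for some $z\in W$. Its free variables are $z$ and those holding $\bar p$, so by ($*$) it holds for all $z\in W$. Thus every $E'$-class contains at least two $E$-classes. It follows that a chain in $\mathcal E$ has at most $\log_2|W|$ strict inclusions.

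For $Z\subseteq W^2$, let $\langle Z\rangle$ be the least member of $\mathcal E$ containing $Z$. Given $E\in\mathcal E$, start with $Z=\emptyset$ and add pairs from $E\setminus\langle Z\rangle$ one at a time. This yields $E=\langle Z\rangle$ with $|Z|\le\log_2|W|$. Hence $|\mathcal E|\le|W|^{2\log_2|W|}$. The indices in $J_W$ therefore give at most $|W|\,|\mathcal E|=2^{O((\log\log n)^2)}\le\sqrt n$ sets $T_j$.

Summing over the fibres proves the claim.
\end{proof}

Let $G$ be the bipartite multigraph that has the sets $S_j$ on one side, the sets $T_j$ on the other, and an edge joining $S_j$ to $T_j$ for each $j\in J$. By Claim~\ref{cl:few} it has at most $4n^{3/2}$ vertices. The next claim therefore completes the proof of Proposition~\ref{prop:chain}.

\begin{claim}
$G$ is a forest. In particular, it has no parallel edges.
\end{claim}

\begin{proof}
Suppose there is a cycle, and let $j$ be its largest edge. The other edges form a path $i_1,\dots,i_{2q+1}$ from $T_j$ to $S_j$, where $0\le q<2n^{3/2}$. That is,
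\[
T_j=T_{i_1},\qquad S_{i_{2t-1}}=S_{i_{2t}}\ \text{ and }\ T_{i_{2t}}=T_{i_{2t+1}}\ \ (1\le t\le q),\qquad S_{i_{2q+1}}=S_j.
\]
Let $\bar x$ be a tuple of $r-2$ variables and put
\[
\eta_t(\bar x,z,z'):=\forall y\,\big(C_{i_{2t-1}}(\bar x,y,z)\leftrightarrow C_{i_{2t}}(\bar x,y,z')\big).
\]
If $z\in T_{i_{2t-1}}$, then $\eta_t(\bar p,z,z')$ holds iff $z'\in T_{i_{2t+1}}$. Consider
\[
\psi(\bar x,y,z_0):=\exists z_1\dots z_q\Big(\bigwedge_{t=1}^q\eta_t(\bar x,z_{t-1},z_t)\wedge C_{i_{2q+1}}(\bar x,y,z_q)\Big).
\]
Fix $z\in T_j$. Then $\psi(\bar p,y,z)$ holds iff $y\in S_j$, that is, iff $(\bar p,y,z)\in C_j$.

The formula $\psi$ expresses a composition of $q+1$ binary relations with parameters $\bar x$. Bracketing the composition as a balanced tree gives an equivalent $\Lk$-formula of depth at most $\lceil\log_2(q+1)\rceil+1\le d$. It mentions only classes $C_i$ with $i<j$. By Lemma~\ref{lem:depth}, $\psi$ defines a union of classes of $Q_{j-1}^{(d)}$.

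Let $C^*$ be the class of $Q_{j-1}^{(d)}$ that contains $C_j$. As $\psi$ holds on a tuple of $C_j$, it holds throughout $C^*$. Hence there is no $y$ with $(\bar p,y,z)\in C^*\setminus C_j$.

By hypothesis there is some $(\bar p',y',z')\in C^*\setminus C_j$. It is $Q_{j-1}$-equivalent to $(\bar p,y,z)$ for $y\in S_j$. So $(\bar p',z')$ and $(\bar p,z)$ lie in the same class of $Q_{j-1}\sh=Q_j\sh$. But $C^*\setminus C_j$ is a union of classes of $Q_j$, and its projection along the coordinate $y$ contains $(\bar p',z')$ and not $(\bar p,z)$. This contradicts ($*$).
\end{proof}

\section{Tools for Lower Bounds}\label{s:tools}

\subsection{Rankings}

The following notion describes a Duplicator strategy under which each loss of progress can be suffered on either of two faces. It takes the place of the lower bound game of \cite{VS}.

\begin{definition}\label{def:rank}
A \emph{ranking} for $\A,\B$ is a set of $r$-pairs, called \emph{legal}, each with a \emph{rank} in $\mathbb N$. Every legal pair must be a partial isomorphism. Moreover, suppose Spoiler appends an element to one side of a legal pair of rank $\rho\ge1$. Call a reply on the other side \emph{valid} if the resulting $k$-pair is a partial isomorphism and all its faces are legal. We require one of the following.
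\begin{enumerate}
\item[(A)] Duplicator has a valid reply for which all faces have rank at least $\rho$.
\item[(B)] There are distinct $i_1,i_2\in[k]$ such that, for each $i\in\{i_1,i_2\}$, she has a valid reply for which the $i$th face has rank at least $\rho-1$ and all other faces have rank at least $\rho$.
\end{enumerate}
An \emph{existential ranking} is defined in the same way, with partial homomorphisms and with Spoiler moving only in $\A$.
\end{definition}

\begin{lemma}\label{lem:rank}
If a ranking has a pair of rank $\rho$, then every $\Lk$-sentence separating $\A$ from $\B$ has at least $2^\rho$ quantifiers and depth greater than $\rho$. The same holds for existential rankings and $\ELk$.
\end{lemma}

\begin{proof}
We prove these bounds for every formula $\phi$ with at most $r$ free variables that distinguishes the two sides of a legal pair of rank $\rho$. In the existential case, ``distinguishes'' means true in $\A$ and false in $\B$. The proof is by induction on the length of $\phi$.

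No atom distinguishes a legal pair. If a Boolean combination does, then so does one of its arguments. After renaming variables we may thus assume that $\phi=\exists x_k\,\theta$ and that the pair interprets $x_1,\dots,x_r$. The case $\rho=0$ is now clear, so let $\rho\ge1$.

Let Spoiler play a witness for $\phi$ on the side where it is true. Then $\theta$ distinguishes the $k$-pair obtained from any reply. Write $\theta$ as a Boolean combination of atoms and maximal quantified subformulas. For a valid reply, one of these subformulas $\exists x_i\,\theta'$ must distinguish the $k$-pair, and hence its $i$th face.

If for some valid reply this face has rank at least $\rho$, we are done by induction. Otherwise (B) holds, and $\theta$ has maximal quantified subformulas $\exists x_{i_1}\theta_1$ and $\exists x_{i_2}\theta_2$ that each distinguish a pair of rank $\rho-1$. They occur disjointly, since $i_1\ne i_2$. By induction each has at least $2^{\rho-1}$ quantifiers and depth at least $\rho$. The bounds for $\phi$ follow.
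\end{proof}

\subsection{The Ladder}

We next build a chain of $\Theta(m^r)$ equations whose unknowns are $r$-subsets of a set of only $O(m)$ colours. Let $m\ge2$, $N:=m^r$ and $p:=r+2$. For $0\le t<N$, let $t_1,\dots,t_r$ be the base-$m$ digits of $t$, least significant first. We list these digits followed by two checksums in $\mathbb Z_m$:
\[
w_{tp+i}:=t_i\quad(1\le i\le r),\qquad w_{tp+r+1}:=\sum_{i=1}^r i\,t_i,\qquad w_{tp+r+2}:=\sum_{i=1}^rt_i.
\]
A \emph{colour} is an element of $\mathbb Z_{2p}\times\mathbb Z_m$, and its first component is its \emph{sort}. Put $v_j:=(j\bmod2p,\,w_j)$. The \emph{cells} are the following sets of $r$ colours:
\begin{align*}
u_j&:=\{v_{j+1},\dots,v_{j+r}\}&&(0\le j\le(N-1)p+2),\\
g_t&:=\{v_{tp+2},\dots,v_{tp+r},\,v_{tp+r+2}\}&&(0\le t<N).
\end{align*}
The last $u_j$ is called $\utop$. Regarding the cells as unknowns over $\mathbb F_2$, the \emph{ladder} consists of the equations
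\begin{align*}
u_{tp+1}&=u_{tp},\qquad g_t=u_{tp},\qquad u_{tp+2}=u_{tp+1}+g_t&&(0\le t<N),\\
u_{tp+i+1}&=u_{tp+i}&&(0\le t<N-1,\ 2\le i<p).
\end{align*}
Those with three cells are \emph{sum equations}, and the others are \emph{copy equations}. The cells $u_{tp}$, $u_{tp+1}$ and $g_t$ have \emph{level} $t$, and $u_{tp+i}$ has level $t+1$ for $2\le i\le p$. So the two cells of a copy equation have the same level, and $\utop$ is the only cell of level $N$.

The \emph{head} of an equation is its left-hand side. Every cell except $u_0$ is the head of exactly one equation. The \emph{support} of an equation is the union of its cells. It consists of $k$ colours $v_j$ of distinct sorts, whose indices $j$ form either an interval or a set $[tp+1,tp+r]\cup\{tp+r+2\}$. The colour with the least index is the only one outside the head. We call it the \emph{pivot}.

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
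\item The cells listed above are pairwise distinct.
\item The only cells contained in the support of an equation are those occurring in the equation. In particular, the support determines the equation.
\item The set of sorts of a support determines the sort of its pivot.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices of any cell or support lie among $p$ consecutive integers. Hence, if the sorts of one such set are among the sorts of another, then some translate of the first index set by a multiple of $2p$ lies in the second. In particular, the sorts determine the index set up to such a translation. This gives (3).

For (1), the sorts thus tell us whether a cell is some $g_t$ or some $u_{tp+i}$ with $0\le i<p$, and in the latter case they determine $i$. It remains to recover $t$. Note that the first $\ell$ digits of $t+1$ determine the first $\ell$ digits of $t$. The cell $u_{tp}$ contains all digits of $t$. Each of $u_{tp+1}$, $g_t$ and $u_{tp+r+1}$ gives all digits but one, together with a checksum in which the missing digit has coefficient $1$. For $2\le i\le r$, the cell $u_{tp+i}$ gives all digits but $t_{i-1}$ and $t_i$, together with both checksums. The resulting $2\times2$ system has determinant $\pm1$.

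For (2), it suffices by the first paragraph to compare index sets. An interval of length $k$ contains exactly two intervals of length $r$. It contains the index set of some $g_t$ only if it is $[tp+2,tp+r+2]$, which belongs to a sum equation. The set $[tp+1,tp+r]\cup\{tp+r+2\}$ contains the index sets of $u_{tp}$ and $g_t$ and of no other cell. In each case we find exactly the cells of the equation.
\end{proof}

\section{A Matching Lower Bound}\label{s:lb}

In this section we prove Theorem~\ref{thm:main}(b).

\subsection{Definitions of the Structures}

Use the ladder with $m:=\lfloor n/(c\ln n)\rfloor$, where $c$ is a sufficiently large constant depending on $k$. Then $N=\Omega((n/\log n)^{k-1})$. Colour an $n$-element set $U$ with the $2pm$ colours so that each colour is used at least $2^r(k+1)\ln n+r$ times.

\begin{lemma}\label{lem:ext}
For large $n$ there is a map $h$ from the $r$-subsets of $U$ to $\mathbb F_2$ with the following property. For every $r$-subset $X$, every colour $\gamma$ and every $f\colon X\to\mathbb F_2$, some $y\notin X$ of colour $\gamma$ satisfies $h((X\setminus\{x\})\cup\{y\})=f(x)$ for all $x\in X$.
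\end{lemma}

\begin{proof}
Choose $h$ uniformly at random. For given $X,\gamma,f$, the candidates $y$ succeed independently, each with probability $2^{-r}$. So all of them fail with probability at most $n^{-(k+1)}$. There are at most $2^rn^k$ triples $X,\gamma,f$.
\end{proof}

Fix such an $h$ and a linear order on the colours. We apply $h$ to a tuple of $r$ distinct elements by applying it to the set of entries. An $r$-tuple \emph{lies over} a cell if its colours form that cell. Both $\A$ and $\B$ have universe $U$ and three relations.
\begin{itemize}
\item In both structures, $a\prec b$ holds iff the colour of $a$ precedes that of $b$.
\item In both structures, $R$ holds of a $k$-tuple iff its colours form the support of an equation, and this equation is true when each cell is given the $h$-value of the subtuple lying over it.
\item In $\A$, the relation $Z$ holds of the $r$-tuples over $u_0$ or $\utop$ with $h$-value $0$. In $\B$, it holds of those over $u_0$ with $h$-value $0$ and those over $\utop$ with $h$-value $1$.
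\end{itemize}
To obtain a single $k$-ary relation, add to $R$ the tuples $(a_1,\dots,a_r,a_r)$ with $Z(a_1,\dots,a_r)$ and the tuples $(a,\dots,a,b)$ with $a\prec b$. The three kinds of tuple have different equality patterns. So the two presentations are definable from each other without quantifiers, and we may work with the first.

\begin{lemma}\label{lem:sep}
Some $\Lk$-sentence separates $\A$ from $\B$.
\end{lemma}

\begin{proof}
Each colour is definable from $\prec$ with two variables. For each cell $u$ we construct a formula $\phi_u$ that defines, in both structures, the tuples over $u$ with $h$-value $0$. For $u_0$ we use $Z$. Any other cell $u$ is the head of an equation whose other cells come earlier in the ladder. Given a tuple over $u$, quantify an element $x_k$ whose colour is the pivot. The earlier formulas give the $h$-values of the subtuples over the other cells, and $R$ says whether the equation holds. Together these determine the $h$-value of the given tuple.

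By Lemma~\ref{lem:ext}, some tuple over $\utop$ has $h$-value $0$. So $\exists x_1\dots x_r(\phi_{\utop}\wedge Z)$ is true in $\A$ and false in $\B$.
\end{proof}

\subsection{Duplicator Strategy}

A pair $(\bar a,\bar b)$ is \emph{aligned} if corresponding entries have the same colour and the two tuples have the same equality pattern. If an aligned $r$-pair lies over a cell, its \emph{twist} is $h(\bar a)+h(\bar b)$.

Call an aligned $r$-pair \emph{legal} unless it lies over $u_0$ with twist $1$ or over $\utop$ with twist $0$. If a legal pair lies over a cell $u\neq\utop$ with twist $1$, its rank is the level of $u$. All other legal pairs have rank $N-1$.

\begin{lemma}\label{lem:dup}
This is a ranking for $\A,\B$.
\end{lemma}

\begin{proof}
Legal pairs are partial isomorphisms. An aligned $k$-pair with legal faces is a partial isomorphism provided that, if its colours form the support of an equation, the twists of its faces satisfy that equation.

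Let Spoiler append an element to a legal pair of rank $\rho\ge1$. If he repeats an entry, Duplicator repeats the corresponding entry. Each face then either rearranges the old pair or has a repeated entry and so lies over no cell. Thus (A) holds.

Suppose his element is new. Apply Lemma~\ref{lem:ext} to an $r$-set $X$ containing the entries on Duplicator's side. It shows that she can reply with a new element of the same colour while freely prescribing the twist on every $r$-set that contains the new element. Her \emph{default} is twist $1$ over $\utop$ and twist $0$ over all other cells. This makes every new face legal and of rank $N-1$. If the colours of the $k$-pair do not form a support, the default gives (A).

Otherwise they form the support of a unique equation $e$. By Lemma~\ref{lem:ladder}, the faces lying over cells correspond exactly to the cells of $e$.

\smallskip\noindent\underline{Case 1:} $e$ contains $\utop$.
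Then $e$ is the last sum equation. Faces over its two other cells are legal and have rank $N-1$ whatever their twists, and at least one of these faces is new. So Duplicator can satisfy $e$ with twist $1$ over $\utop$. This gives (A).

\smallskip\noindent\underline{Case 2:} $e$ does not contain $\utop$, and the old pair does not lie over a cell with twist $1$.
The default makes all twists in $e$ zero, which gives (A).

\smallskip\noindent\underline{Case 3:} $e$ does not contain $\utop$, and the old pair lies over a cell $u$ with twist $1$.
Then $u$ has level $\rho$. If $e$ has a second cell of level $\rho$, she gives twist $1$ to the face over it and uses the default elsewhere. That cell is not $u_0$, since $\rho\ge1$, so (A) holds. Otherwise $e$ is a sum equation with head $u$, and its other cells $u_{tp+1}$ and $g_t$ have level $\rho-1$. She can give twist $1$ to either of them and twist $0$ to the other. They correspond to different faces, so (B) holds.
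\end{proof}

For any $a\in U$, the pair $((a,\dots,a),(a,\dots,a))$ is legal and has rank $N-1$. By Lemmas~\ref{lem:rank} and~\ref{lem:dup}, every $\Lk$-sentence separating $\A$ from $\B$ has at least $2^{N-1}$ quantifiers and depth at least $N$. Together with Lemma~\ref{lem:sep}, this proves Theorem~\ref{thm:main}(b).

\section{Tight Existential Bounds}\label{s:ex}

We now prove Theorem~\ref{thm:ex}.

\subsection{Upper Bound}

Let $\A$ and $\B$ have $n$ elements. We build a list of $r$-pairs, each with an $\ELk$-formula separating it. Call a $k$-pair \emph{dead} if it is not a partial homomorphism, or if selecting $r$ of its coordinates, in some order, gives a listed pair.

Suppose that $(\bar a,\bar b)$ is unlisted and that, for some $a\in A$, the pair $(\bar aa,\bar bb)$ is dead for all $b\in B$. Let $\theta$ be the conjunction of all atoms true of $\bar aa$ and of all formulas $\psi(x_{i_1},\dots,x_{i_r})$ such that $i_1,\dots,i_r$ are distinct and $\psi$ is listed with a pair whose left side is the corresponding subtuple of $\bar aa$. Then $\exists x_k\,\theta$ separates $(\bar a,\bar b)$, and we add this pair and formula to the list.

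Each listed formula is used at most $k!$ times in $\theta$. As there are at most $n^{2r}$ steps, the final list contains at most $(k!+1)^{n^{2r}}$ quantifiers in total.

If some pair is unlisted when no further step is possible, then Duplicator wins the existential game by avoiding dead $k$-pairs. So if some $\ELk$-sentence separates $\A$ from $\B$, all pairs are listed. Fix $\bar a$, take the conjunction of the formulas listed with $(\bar a,\bar b)$ over all $\bar b$, and quantify existentially. The resulting sentence separates $\A$ from $\B$ and has $2^{O(n^{2k-2})}$ quantifiers.

\subsection{Definitions of the Structures}

For the lower bound, a colour will be encoded by an element of $A$ and an element of $B$ together. This lets us use the ladder in base $m^2$ with structures of size $O(m)$. So now $N=m^{2r}$.

We first attach $k$ entrances to the ladder. For $q\in[k]$ and $i\in[r]$, add a colour $s_{q,i}$ with a new sort of its own and second component $0$. Let $z_{q,i}$ be a new cell of level $N$, consisting of the last $r-i$ colours of $\utop$ and of $s_{q,1},\dots,s_{q,i}$. Put $z_{q,0}:=\utop$, and add the copy equations $z_{q,i}=z_{q,i-1}$. The pivot is again the colour of the support outside the head. Lemma~\ref{lem:ladder} remains true. Indeed, the new sorts in a new cell or support determine $q$ and $i$, and $z_{q,i}\cup z_{q,i-1}$ contains no third cell.

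For a colour $\gamma=(\sigma,\mu m+\nu)$ with $0\le\mu,\nu<m$, put $\alpha(\gamma):=(\sigma,\mu)$. Let $A$ consist of all the $\alpha(\gamma)$ and a further element $s$. Let $B$ consist of $\{0,\dots,m-1\}\times\{0,1\}$ and a dummy element $\bot$. Take $m=\Theta(n)$ as large as possible subject to $|A|,|B|\le n$, and pad both sets to size $n$. Fix distinct $e_1,\dots,e_k\in B$.

If $(\sigma,\mu)\in A$ is answered by $(\nu,f)\in B$, we say that these two elements \emph{spell} the colour $(\sigma,\mu m+\nu)$ with \emph{flag} $f$. Nothing is spelled if $s$, $\bot$ or a padding element is involved. An $r$-pair is \emph{live} for a cell $u$ if its entries spell the colours of $u$, with two provisos. For $u=u_{tp+1}$, the colour $v_{tp+2}$ must have flag $0$. For $u=g_t$, it must have flag $1$.

We impose the following rules on Duplicator.
\begin{enumerate}
\item[(R1)] The answer to $s$ is one of $e_1,\dots,e_k$.
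\item[(R2)] For all $q$ and $i$: if the answer to $s$ is $e_q$, then the answer to $\alpha(s_{q,i})$ spells $s_{q,i}$.
\item[(R3)] For each equation, with head $u$ and pivot $\gamma$: if the answers to $\alpha(u)$ are live for $u$, then the answer to $\alpha(\gamma)$ spells $\gamma$.
\item[(R4)] The answers to $\alpha(u_0)$ do not spell $u_0$.
\end{enumerate}
Each instance of a rule restricts the answers to one tuple $\bar a$ of at most $k$ distinct elements of $A$. We give it its own relation symbol, interpreted in $\A$ by $\{\bar a\}$ and in $\B$ by the set of permitted answers. A partial map is then a partial homomorphism iff it violates no rule.

Spoiler wins the existential game as follows. He pebbles $s$, receives some $e_q$, and then pebbles $\alpha(z_{q,r})$. By (R2) he obtains a pair live for $z_{q,r}$. Whenever he holds a pair live for a cell $u\ne u_0$, he places the remaining pebble on $\alpha(\gamma)$, where $\gamma$ is the pivot of the equation with head $u$. By (R3), some face is then live for a cell on the right-hand side of this equation. For a sum equation, the flag of the answer decides which. Eventually he reaches $u_0$, where (R4) is violated. Hence some $\ELk$-sentence separates $\A$ from $\B$.

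\subsection{Duplicator Strategy}

Call an $r$-pair legal if it is a partial homomorphism. Its rank is the level of $u$ if it is live for a cell $u$, and $N$ otherwise.

\begin{lemma}\label{lem:exdup}
This is an existential ranking for $\A,\B$.
\end{lemma}

\begin{proof}
Let Spoiler append $a\in A$ to a legal pair of rank $\rho\ge1$. If $a$ is already an entry, Duplicator repeats her answer and (A) holds. Suppose $a$ is new. We need only check the rules that involve $a$.

\smallskip\noindent\underline{Case 1:} $a=s$.
There are only $r<k$ old entries, so for some $q$ none of the $\alpha(s_{q,i})$ is among them. She answers $e_q$. No rule is violated and no new face is live, so (A) holds.

\smallskip\noindent\underline{Case 2:} $a=\alpha(s_{q,i})$, and $s$ is an old entry answered by $e_q$.
She spells $s_{q,i}$, which satisfies (R2). No instance of (R3) applies, because one of the $k$ entries is $s$, and (R4) does not involve $a$. A new face can only be live for a cell containing $s_{q,i}$, and such cells have level $N$. So (A) holds.

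\smallskip\noindent\underline{Case 3:} the old pair is live for the head $u$ of an equation $e$ with pivot $\gamma$, and $a=\alpha(\gamma)$.
She spells $\gamma$, with either flag. The $k$-pair then spells the support of $e$. By Lemma~\ref{lem:ladder}(3), any instance of (R3) on these $k$ elements has its pivot at $a$. Its premise concerns the old pair, so it holds only for the instance belonging to $e$, which she has obeyed. By Lemma~\ref{lem:ladder}(2), faces can be live only for cells of $e$. None of these is $u_0$, since $u$ has level $\rho\ge1$ and $u_0$ occurs only in equations whose head has level $0$. So the reply is valid.

If $e$ is a copy equation, both its cells have level $\rho$ and (A) holds. If $e$ is a sum equation, then $\gamma=v_{tp+2}$ for some $t$. The flag she chooses makes exactly one new face live, either the one spelling $u_{tp+1}$ or the one spelling $g_t$. Both cells have level $\rho-1$, so (B) holds.

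\smallskip\noindent\underline{Case 4:} none of the above.
She answers $\bot$. This satisfies (R4) if it involves $a$, and falsifies the premise of every instance of (R3) in whose head $a$ occurs. A rule with a true premise and a conclusion about $a$ would put us in Case 2 or 3. No new face is live, so (A) holds.
\end{proof}

For $a\ne s$, the pair $((a,\dots,a),(\bot,\dots,\bot))$ is legal and has rank $N$. By Lemma~\ref{lem:rank}, every $\ELk$-sentence separating $\A$ from $\B$ has at least $2^N=2^{\Omega(n^{2k-2})}$ quantifiers. This completes the proof of Theorem~\ref{thm:ex}.

\section{Conclusion}

For every fixed $k\ge3$ we have determined the worst-case quantifier number of $\Lk$ and of $\ELk$ up to a constant factor in the exponent, and the worst-case quantifier depth of $\Lk$ up to a constant factor. The upper bounds hold for all signatures. The lower bound for $\Lk$ needs only one relation, while the signature used for $\ELk$ grows with $n$.

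Both lower bounds rely on arity $k$, and we do not know the corresponding values for graphs. It would be interesting to decide whether the relation $R$ of Section~\ref{s:lb} can be simulated by binary relations without giving Spoiler a shortcut. Counting quantifiers are a second open direction. The extension property of Lemma~\ref{lem:ext} provides witnesses but does not control how many there are, so our Duplicator strategy does not carry over to that setting.

\end{document}
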